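\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{defn}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{propn}{Proposition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\pf}{\noindent{\bf Proof.} }

\title{Irreducibility of the Non-autonomous H\'{e}non-Heiles Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The scaling reductions of the Sawada-Kotera, fifth order KdV and
Kaup-Kupershmidt equations are fourth order ODEs of H\'{e}non-Heiles type.
They are known to have rational solutions, and solutions built from the
first Painlev\'{e} transcendent. It is proved, for every value of the
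parameter, that there are no other reductions of order: over an arbitrary
differential field, any other solution is either algebraic or of
transcendence degree four. In particular, no other solution can be
expressed through classical functions and the six Painlev\'{e}
transcendents.
\end{abstract}

\section{Introduction}

That the Painlev\'{e} equations define new functions is the content of a
series of irreducibility theorems. Nishioka \cite{nish} and Umemura
\cite{ume} showed that, over any differential field containing $\C(z)$, a
solution of the first equation (PI) is either algebraic or of transcendence
degree two. The same holds for PII, apart from its Airy solutions
\cite{noumi,umewat}. Nagloo and Pillay \cite{nagpil} recognized this
property as strong minimality. It underlies the classification of algebraic
relations between transcendents, recently completed for PII in
\cite{eagles}.

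Three natural equations of order four are the scaling reductions of (i) the
Sawada-Kotera, (ii) the fifth order KdV and (iii) the Kaup-Kupershmidt
equations. Hone \cite{hone} derived them from the H\'{e}non-Heiles
Hamiltonian
\begin{equation}
h=\tfrac12(p_1^2+p_2^2)+aq_1q_2^2-\tfrac13bq_1^3
-\frac{\la^2}{8a^2q_2^2}-\frac{zq_1}{4a}, \label{eq:hh}
\end{equation}
with $(a,b)=(\frac12,-\frac12),(\frac12,-3),(\frac14,-4)$ respectively.
Miura maps relate cases (i) and (iii) to the first, and case (ii) to the
second, of the equations
\begin{align}
y^{(iv)}&=-5y'y''+5(y^2y''+yy'^2)-y^5+zy+\alpha, \label{eq:msk}\\
y^{(iv)}&=10(y^2y''+yy'^2)-6y^5+zy+\alpha. \label{eq:mkdv}
\end{align}
The latter is the second member of the PII hierarchy \cite{fla}. Hone
obtained tau-functions and B\"{a}cklund transformations, and used them to
construct rational solutions and solutions related to PI.

Much has been added since. Polynomial Hamiltonian forms appear in
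\cite{mazz,sasano}, and Sasano \cite{sasano} described the Weyl group of
(\ref{eq:msk}) and exhibited two invariant divisors. The rational solutions
have been classified (see \cite{gls,demkud}). Kudryashov \cite{kudry}
studied the transcendental dependence of the general solution on its
constants of integration, and Christov and Georgiev \cite{chris} proved
non-integrability in Liouville's sense at special parameter values. The
equations have long been expected to define new transcendents (see e.g.\
\cite{demkud2}), but we know of no irreducibility theorem for them. The
difficulty is that at order two one has only to exclude invariant
hypersurfaces, whereas at order four there might also be invariant
varieties of higher codimension.

In what follows we prove that Hone's solutions account for every reduction
of order, for all three systems and all $\la\in\C$. Section 2 states the
theorem and derives a residue formula from the tau-functions. In section 3
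we compactify the space of solutions by adding solutions of the autonomous
H\'{e}non-Heiles systems. Invariant varieties of each dimension are treated
in section 4.

\vspace{.1in}
{\bf Note.} Several tools are borrowed. The use of leading terms in section
4.1 follows \cite{nish,umewat}. The one-form in Proposition \ref{pr:res}
expresses the relation between the tau-function and the classical action
studied by Its and Prokhorov \cite{its}. The compactification is an
elementary version of Simpson's \cite{simp}, justified by a rescaling
argument of Zalcman's type \cite{zalc}. The use of anticanonical divisors
is suggested by the Okamoto-Sakai theory \cite{sakai}.

\section{The Three Systems and their Special Solutions}

\subsection{Hamiltonians and B\"{a}cklund Transformations}

We recall what is needed from \cite{hone}. Put $n=1/(2a)$, $w=q_1$, $p=p_1$
and $f=-aq_2^2$. With the modified variable $y$ the system is
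\begin{equation}
w'=p,\quad p'=bw^2+f+\frac{nz}{2},\quad y'=-w-\frac{y^2}{n},\quad
f'=\frac{2yf}{n}-\la . \label{eq:sys}
\end{equation}
It is Hamiltonian for $\omega=dp\wedge dw+df\wedge dy$ and
\[
h=\tfrac12p^2-\tfrac13bw^3-(w+y^2/n)f+\la y-\tfrac12nzw,\qquad
h'=-\tfrac12nw .
\]
In cases (i) and (ii) we have $n=1$, and (\ref{eq:sys}) is equivalent to
(\ref{eq:msk}) or (\ref{eq:mkdv}) with $\alpha=\la-\frac12$.

The substitution $y^*=-y$ preserves case (ii) and exchanges (i) with (iii).
We put a star on all quantities belonging to $y^*$. With
$\sigma=(n+n^*)/2$ we have $\la+\la^*=\sigma$, $h^*=h-\sigma y$, and
\begin{equation}
f^*=\begin{cases}
-f+3yp+\frac32(w^2-z)&\text{in case (i)},\\
-f+4yp-4wy^2+2w^2-z&\text{in case (ii)}.
\end{cases} \label{eq:fstar}
\end{equation}
If $\la\ne0$ then $f$ does not vanish identically, and $y\mapsto y-n\la/f$
fixes $w,p,f$ and sends $\la$ to $-\la$. This reflection and its starred
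counterpart generate the B\"{a}cklund transformations.

\begin{defn}
A solution is {\em special} if B\"{a}cklund transformations and
$y\mapsto y^*$ take it either to a solution with $\la=0$ and $f=0$, or to
any solution of case (i) with $\la=0$.
\end{defn}

These are precisely the solutions related to PI in \cite{hone}. For the
first kind, $w$ satisfies PI (up to scaling) and $y$ satisfies a Riccati
equation. For the second kind, $q_1\pm q_2$ both satisfy PI. Special
solutions exist exactly when $\la\in\sigma\Z$, that is for $\la\in\Z$ in
case (ii) and $\la\in\frac32\Z$ in cases (i) and (iii).

\subsection{The Irreducibility Theorem}

\begin{thm}
Let $K$ be any differential field containing $\C(z)$, and let $(w,p,y,f)$
be a solution of (\ref{eq:sys}) in an extension of $K$, in any of the three
cases and for any $\la\in\C$. If the solution is not special, then the
transcendence degree of $K(w,p,y,f)$ over $K$ is $0$ or $4$.
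\end{thm}

The same then holds for $K(q_1,q_2,p_1,p_2)$, which is an extension of
degree at most two. The exceptions are all necessary. By \cite{nish} a
special solution has transcendence degree at least two over $\C(z)$, and if
the degree is four it drops to two on adjoining $q_1-q_2$ and its
derivative. Thus (\ref{eq:sys}) is strongly minimal if and only if
$\la\notin\sigma\Z$.

\begin{cor}
Let $\C(z)=K_0\subset K_1\subset\dots\subset K_N$ be differential fields of
meromorphic functions, each step being either strongly normal or of
transcendence degree at most three. A solution which is algebraic over
$K_N$ is rational or special.
\end{cor}

Such towers allow linear ODEs of any order, abelian functions, and
arbitrary algebraic ODEs of order at most three, including PI-VI.

\vspace{.1in}
\pf Suppose $y$ is not special, and let $K_j$ be the first field over which
it is algebraic. If $j=0$ then $y$ is rational, since it is meromorphic in
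$\C$ (Proposition \ref{pr:mer}). Otherwise it has degree four over
$K_{j-1}$, so $K_j/K_{j-1}$ is strongly normal. Let $K'$ be an independent
copy of $K_j$ over $K_{j-1}$. By the definition of strong normality
\cite{kol}, $K'K_j$ is generated over $K'$ by constants. Adjoining these
one at a time lowers the degree from four to zero in steps of at most one,
contrary to the theorem. $\square$

\vspace{.1in}
We now make some reductions. The reflections preserve $K(w,p,y,f)$, so we
assume from now on that $0\le\operatorname{Re}\la\le\sigma$. Taking real
parts then shows that for real $A,A^*\ge0$,
\begin{equation}
A\la+A^*\la^*=0\quad\Longrightarrow\quad A\la=A^*\la^*=0. \label{eq:pos}
\end{equation}
It is enough to treat case (ii), and case (i) with $\la\neq0$.

The locus of a solution over the algebraic closure of $K$ is an irreducible
variety $V$ whose ideal is stable under differentiation. We call it an
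{\em invariant variety}. It is defined over a finitely generated
differential extension of $\mathbb{Q}(\la,z)$, and by Seidenberg's theorem
\cite{seid} such an extension embeds in the meromorphic functions on a disc
$U$. So $V$ becomes a family of varieties $V_z\subset\C^4$, $z\in U$,
preserved by the flow and irreducible for general $z$. Here ``general''
excludes a countable set, and we shrink $U$ whenever convenient. We call
$V$ special if it lies in $f=0$ with $\la=0$, or in $f^*=0$ with $\la^*=0$.
We must show that every $V$ of dimension $1$, $2$ or $3$ is special.

\subsection{Tau-Functions and a Residue Formula}

The tau-functions are defined by $h=-\sigma n^*(\log\tau)'$ and
$h^*=-\sigma n(\log\tau^*)'$, so that
\[
y=n(\log\tau^*)'-n^*(\log\tau)'.
\]
Balancing leading terms shows that all poles of $y$ are simple, with the
following residues and orders of vanishing.
\begin{center}
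\begin{tabular}{|c|cccc|cccc|}\hline
&\multicolumn{4}{c|}{case (i)}&\multicolumn{4}{c|}{case (ii)}\\ \hline
residue of $y$&$1$&$-2$&$-3$&$4$&$1$&$-1$&$2$&$-2$\\
$\ord\tau$&0&1&2&2&0&1&1&3\\
$\ord\tau^*$&1&0&1&8&1&0&3&1\\ \hline
\end{tabular}
\end{center}
A pole is {\em principal} if it is a simple zero of $\tau\tau^*$. At a
principal zero of $\tau^*$ the variables $w,p$, $\eta=1/y$ and
$g=y(yf-n\la)$ are regular canonical coordinates (cf.\ \cite{sasano}), with
\begin{equation}
f=n\la\eta+g\eta^2,\qquad
h=\tfrac12p^2-\tfrac13bw^3-wf-g/n-\tfrac12nzw. \label{eq:chart}
\end{equation}
At the pole itself $f=0$ and $f'=\la$.

As a function of $x$, $\ep y(z+\ep x)$ satisfies the {\em scaled equation},
in which $zy+\alpha$ is replaced by $\ep^4(z+\ep x)y+\ep^5\alpha$. We allow
$\ep=0$.

\begin{propn}\label{pr:mer}
All solutions of the scaled equation are meromorphic in $\C$. Suitably
normalized, $\tau$ and $\tau^*$ are entire functions of $x$, $z$, $\ep$,
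$\alpha$ and the initial data at $x=0$.
\end{propn}

\pf The modified hierarchies have zero curvature representations
\cite{fla,FG} with matrices $\mathsf U=k\Lambda+\operatorname{diag}(y,-y)$
or $k\Lambda+\operatorname{diag}(y,0,-y)$, where $\Lambda$ is the cyclic
permutation matrix, and $\mathsf V=\text{const}\cdot k^5\Lambda^5+\cdots$.
The similarity equation is the isomonodromy condition for
$k\Psi_k=(\mathsf V+z\mathsf U)\Psi$. The leading matrix has distinct
eigenvalues, and for general $\alpha$ the exponents at $k=0$ are distinct
modulo $\Z$. Under these hypotheses the solutions are meromorphic on the
universal cover of the space of deformation parameters \cite{miwa}, hence
for $z\in\C$.

Normalize each tau-function to be $1+O(x^2)$, using a factor
$e^{c_0+c_1x}$. It is holomorphic near $x=0$ in all the variables. By the
table it is entire in $x$ for almost all values of the others, so by
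Hartogs' lemma it is entire. $\square$

\vspace{.1in}
The solutions of (\ref{eq:sys}) therefore form a complex manifold
$\mathcal S$, with charts given by the initial data at regular points.

\begin{propn}\label{pr:res}
(a) On a compact irreducible curve in $\mathcal S$, either $\la=0$, $f=0$
and all the solutions have the same $w$, or the starred statement holds.

(b) Fix $z$. Let a Riemann surface be mapped into
$\{\tau^*(z)=0\}\subset\mathcal S$, the pole at $z$ being generically
principal. Then at each of its points, with all functions evaluated at $z$,
\[
\Res p\,dw=-n\la\ord(\tau^*)'-n^*\la^*\ord\tau .
\]
\end{propn}

\pf On $\C\times\mathcal S$ let
\[
\theta=3p\,dw-2w\,dp+4f\,dy-y\,df+4z\,dh-h\,dz .
\]
Then $d\theta=5(\omega-dh\wedge dz)$, which is annihilated by the flow
$\partial_z$, and (\ref{eq:sys}) gives $\theta(\partial_z)=5(h-\la y)$.
Choose $\tau,\tau^*$ holomorphically over an open subset of $\mathcal S$.
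The form
\[
\beta=\tfrac15\theta+n\la\,d\log\tau^*+n^*\la^*d\log\tau
\]
and its differential are both annihilated by $\partial_z$. Hence $\beta$ is
pulled back from $\mathcal S$. It is holomorphic, because every solution is
regular at some $z$.

For (a), choose $z$ so that $\tau(z)$ and $\tau^*(z)$ have finite numbers
$d,d^*$ of zeros on the curve. The residue theorem for $\theta$ gives
$n\la d^*+n^*\la^*d=0$. If $d=d^*=0$, the initial data at $z$ would be
constant on the curve. So suppose $d^*>0$. By (\ref{eq:pos}), $\la=0$ and
$d=0$. Then $w$ and its derivatives at $z$ are holomorphic on the curve,
hence constant, and all the solutions share $w$ and $f$. As $y$ varies,
$f'=2yf/n$ forces $f=0$.

For (b), (\ref{eq:chart}) gives
$4f\,dy-y\,df=-5n\la\,d\log\eta-6g\,d\eta-\eta\,dg$, and
$\tau^*/\eta=n(\tau^*)'$ at the pole. So $\beta$ restricts to
\[
p\,dw+\tfrac15d(4zh-2wp)+n\la\,d\log(\tau^*)'+n^*\la^*d\log\tau ,
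\]
and this has no residues. $\square$

\section{Solutions of Large Energy}

\subsection{A Compactification}

Let $\mathcal M$ be the manifold of triples $(z,\ep,y)$, where $y(x)$ solves
the scaled equation. It carries the scalings and translations
\[
(z,\ep,y)\mapsto(z,t\ep,ty(tx)),\qquad
(z,\ep,y)\mapsto(z+\ep s,\ep,y(x+s)),
\]
with generators $\mathcal E$ and $X$. Translations preserve $\omega$, so it
is a holomorphic form along the fibres of $(z,\ep)$, of weight five. At
$\ep=0$ the Hamiltonian is a first integral of weight six, and
$\omega(\mathcal E,X)=6h$. Let $\mathcal N$ be the set where $\ep=0$ and $y$
has finitely many poles.

\begin{propn}\label{pr:comp}
The group $\C^*$ acts properly on $\mathcal M\setminus\mathcal N$. Both
$\mathcal N$ and $(\mathcal M\setminus\mathcal N)/\C^*$ are proper over the
$z$-plane. The fields $\mathcal E$ and $X$ are independent outside
$\mathcal N$.
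\end{propn}

\pf First consider solutions holomorphic on the closed unit disc, with the
coefficients of the equation bounded. We claim that $(1-|x|)|y(x)|$ is
uniformly bounded. If not, take a sequence $y_j$ for which its maximum,
attained at $x_j$, tends to infinity, and put $M_j=|y_j(x_j)|$. The
functions $y_j(x_j+\xi/M_j)/M_j$ are bounded by $2$ on discs exhausting
$\C$. A subsequence tends to a constant of modulus one which solves the
equation with $\ep=0$, and there is no such constant.

It follows by scaling that a solution in $\mathcal N$ is $O(1/x)$ at
infinity, hence rational. Unless it is zero, $y\sim r/x$ with $r$ a residue
from the table. Comparing $w$ and $w^*$ at infinity shows that $\tau\tau^*$
has at most ten zeros.

Let $R$ be the smaller of $1/|\ep|$ and the modulus of the eleventh zero of
$\tau\tau^*$, counted with multiplicity. This is a continuous function
$\mathcal M\to(0,\infty]$, which scales by $|t|^{-1}$ and is infinite
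exactly on $\mathcal N$. Any sequence with $R\ge1$ and $z$ bounded has a
subsequence with no poles in some fixed disc. By the claim, a further
subsequence converges in $\mathcal M$. Thus $\{R\ge1\}$ is proper over the
$z$-plane, and the quotient is $\{R=1\}/S^1$.

Finally, a linear relation between $\mathcal E$ and $X$ forces $\ep=0$ and
makes $y'$ and $(xy)'$ dependent, so that $y$ is rational. $\square$

\subsection{The Autonomous Systems}

Take case (i) or (ii), and let $\mathcal M_0$ be the space of solutions with
$\ep=0$. Here the terms in $z$, $\la$ and $\la^*$ are absent, and $h=h^*$.
A second integral is $I=f(f^*)^{n^*}$, of weight $N=12$ or $8$, with
Hamiltonian vector field $X_I$. We write $\equiv$ for equality modulo
$X$-derivatives of meromorphic functions.

\begin{propn}\label{pr:aut}
(a) No elliptic solution has $h=0$.

(b) Every rational first integral is a rational function of $h$ and $I$.

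(c) On a very general fibre of $(h,I)$, a relation
$c_1w+c_2/f^*+c_3\equiv0$ with constant coefficients is trivial. Moreover
$1/f\equiv n^*/f^*$.
\end{propn}

\pf If $h=f=0$, then $w$ is zero or a multiple of $(x-x_0)^{-2}$, and the
Riccati equation shows that $y$ has finitely many poles. The same holds if
$h=f^*=0$. So $h$ and $I$ have no common zero on $\{R=1\}$, and by
homogeneity $(h,I):\mathcal M_0\to\C^2$ is proper.

Consider the fibre over $(0,1)$. There $dh\ne0$, $\mathcal Eh=0$ and
$\mathcal EI\ne0$, so $X$ and $X_I$ are independent. The hypersurface $h=0$
in $\C^4$ is irreducible, and $I$ is not a proper power on it, since it
vanishes simply along $f=0$. Hence the fibre is connected. It is therefore
a complex torus, and so is the generic fibre. Scaling by a primitive $N$th
root of unity $\zeta$ preserves the fibre over $(0,1)$. If $X$ had a lattice
of periods there, it would be stable under $\zeta$, which is impossible as
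$\zeta$ has degree four over $\mathbb Q$. This proves (a).

It follows that on a very general fibre $X$ is not tangent to an elliptic
curve, so it has no invariant curves and no non-constant meromorphic
integrals. This gives (b).

On such a fibre, let $\vartheta$ be a theta function with divisor
$T=\{\tau(0)=0\}$. Comparing poles gives
$w=k_1X^2\log\vartheta+\text{const}$, with $k_1\ne0$. If $z$ is restored as
a frozen parameter, $h$ and $I$ remain in involution. Differentiating
$\{h,I\}=0$ in $z$ and using (\ref{eq:fstar}), we find that $X(1/f^*)$ is a
non-zero multiple of $X_Iw$. Therefore
$1/f^*=k_2XX_I\log\vartheta+\text{const}$, with $k_2\neq0$.

A relation as in (c) now says that $X(Y\log\vartheta-\phi)$ is constant,
where $Y=c_1k_1X+c_2k_2X_I$ and $\phi$ is meromorphic on the torus. The
derivatives of $Y\log\vartheta-\phi$ are integrals of $X$, so this function
is affine. Thus the quasi-periods of $Y\log\vartheta$ are complex linear.
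Hence $Y$ lies in the kernel of the Hermitian form of $\vartheta$, and so
preserves $T$. It follows that $c_1w+c_2/f^*$ has no pole along $T$.

At principal points of $T$, the double pole of $w$ has a constant
coefficient, while that of $1/f^*$ is proportional to $1/g^*$. There
\[
h=\tfrac12p^{*2}-\tfrac13b^*w^{*3}-g^*/n^*,\qquad
I=-\tfrac98g^{*2}\ \text{ in (i)},\quad I=-4w^*g^*\ \text{ in (ii)},
\]
so $g^*$ takes at least two values on the fibre. Hence $c_1=c_2=0$. Then
$\phi$ has no poles, and $c_3=0$.

The last assertion follows from $3(pf^*)'=2ff^*-f^{*2}$ in case (i), and
from $f^*-f=(2y''-4y^3)'$ in case (ii). $\square$

\section{Invariant Varieties}

\subsection{Hypersurfaces}

\begin{propn}\label{pr:hyp}
Every invariant variety of dimension three is special.
\end{propn}

\pf Give $y,w,p,f$ the weights $1,2,3,4$, and give functions of $z$ weight
zero. The derivation is then the sum of $X$ (weight $1$), differentiation of
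coefficients (weight $0$), and terms of weight at most $-3$.

Suppose that a rational function $\Phi$ satisfies
$\Phi'/\Phi=k_0(z)+k\la/f$, with $k\in\Z$. We claim that its leading part
is $c(z)I^m$, where $c'/c=k_0$ and $m\sigma+k\la=0$. The leading part is an
integral of $X$, so it is a function $\Phi_0(h,I)$. The next weight gives
$\partial_z\Phi_0-k_0\Phi_0\equiv0$. By Proposition \ref{pr:aut}(c), after
dividing by a suitable $c(z)$ we may assume that $k_0=0$ and that $\Phi_0$
has constant coefficients.

Subtract $\Phi_0(h,I)$ from $\Phi$, now using the full expressions for $h$
and $I$. These satisfy
\[
h'/h=-w/(2h),\qquad I'/I=-\la/f-n^*\la^*/f^*,
\]
which have weight $-4$. If the remainder has weight $-1,\dots,-4$ relative
to $\Phi$, its leading part is again a function of $h$ and $I$, and we
subtract this too. As before, its coefficients are constant unless the
relative weight is $-4$. The equation at relative weight $-4$ now reads
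\[
-\frac w2\frac{\partial\Phi_0}{\partial h}
-\frac1f\Big(\sigma I\frac{\partial\Phi_0}{\partial I}+k\la\Phi_0\Big)
+(\text{a function of }h,I,z)\equiv0,
\]
and the claim follows from Proposition \ref{pr:aut}(c).

Let $V$ be given by the irreducible polynomial $P$. By weight,
$P'=(ky+k_0)P$, where $k$ and $k_0$ are functions of $z$. Now $k(z)$ is the
order of $P$ along a generic solution with a pole of residue $1$ at $z$, so
$k$ is a constant integer. The claim, applied to $P^2/f^k$, shows that $P^2$
has the same leading part as $P_0=cf^{k+m}(f^*)^{mn^*}$, where
$(k+m)\la+m\la^*=0$. The exponents are non-negative and not both zero. By
(\ref{eq:pos}), either $\la=m=0$ or $\la^*=k+m=0$. Finally $P^2/P_0-1$ has
zero derivative and negative weight, so by the claim it vanishes. $\square$

\subsection{Curves, and the Boundary of a Surface}

Let $V$ have dimension $d\le2$. Its solutions and their scalings have as
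closure an analytic subset of $\mathcal M|_U$ of dimension $d+2$, because
the equations of $V$ are meromorphic on $\mathcal M|_U$. Remove
$\mathcal N$, and let $\mathcal V$ be the normalization. Put
$\mathcal B=\{\ep=0\}\subset\mathcal V$. Scalings and translations lift to
$\mathcal V$, and on each fibre $\mathcal B_z$ they give an action of the
affine group of $\C$. By Proposition \ref{pr:comp}, all its orbits have
dimension two, and $\mathcal V/\C^*$ is proper over $U$.

\begin{propn}\label{pr:cur}
Every invariant variety of dimension one is special.
\end{propn}

\pf For general $z$ we have $\dim\mathcal B_z\le1$, so $\mathcal B_z$ is
empty. Hence $V_z$ has compact closure in $\mathcal S$, and Proposition
\ref{pr:res}(a) applies. $\square$

\vspace{.1in}
For the rest of this section we suppose that $V$ is a surface which is not
special, and derive a contradiction. Each $\mathcal B_z$ is non-empty, by
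Proposition \ref{pr:res}(a). The singular locus of $\mathcal V$ is invariant
and has dimension at most two, so it misses $\mathcal B_z$ for general $z$.
After shrinking $U$, then, $\mathcal V$ is smooth near $\mathcal B$, and the
reduced space $\mathcal B$ is smooth over $U$.

Each component of $\mathcal B_z$ is a single orbit. Since $\C^*$ acts on it
properly with compact quotient, the stabilizer $\Gamma$ of a point acts
properly on $\C$ with compact quotient. So $\Gamma$ is generated by a
lattice and a rotation of order $m\in\{1,2,3,4,6\}$. The corresponding
solutions are elliptic, and have $h\ne0$ by Proposition \ref{pr:aut}(a).

\begin{propn}\label{pr:end}
The fibre $\mathcal B_z$ is connected, $m=6$, and $\ep$ vanishes simply
along $\mathcal B$.
\end{propn}

\pf Take $z$ general, and let $S$ be $\mathcal V_z/\C^*$ with its
singularities away from the boundary resolved. The boundary consists of
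disjoint curves $E_j=\C/\Gamma_j$. Along $E_j$ there are only cyclic
quotient singularities, and $m_jE_j$ is Cartier. The surface $S$ is compact
and bimeromorphic to $V_z$, and a Moishezon surface with rational
singularities is projective \cite{artin}.

Let $\ep$ vanish to order $e_j$ along $E_j$. Since $\ep^6$ is a section of
a line bundle which $h$ trivializes on $E_j$, we have $E_j^2=0$. Since
$\omega(\mathcal E,X)=6h\ne0$, the invariant form
$\omega\wedge d\ep/\ep^6$ on $\mathcal V_z$ has a pole of order $5e_j+1$
along the boundary, and no zeros nearby. Its contraction with $\mathcal E$
descends to $S$, and equals $\omega$ away from the boundary. Thus
\[
K_S=Z-\sum_j(5e_j+1)E_j ,
\]
where $Z$ is effective and disjoint from the $E_j$.

Each connected component of $Z$ maps onto a point of $\mathcal S$, or onto
a curve as in Proposition \ref{pr:res}(a). In the second case take $w$ (or
$w^*$) and its first four derivatives at a regular point. They define a
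holomorphic map near the component, which is generically finite because $V$
is not special, and which has this component in a compact fibre. So in both
cases the component can be contracted, and its intersection matrix is
negative definite.

If $Z\ne0$, some curve $C$ in $Z$ therefore has $K_S\cdot C=Z\cdot C<0$ and
$C^2<0$. It is a $(-1)$-curve, and we blow it down. Repeating this, we may
assume $Z=0$.

Now $K_S$ is not nef, so $S$ has an extremal contraction
\cite[Theorem 3.7]{km}. The image is not a point, as $E_j^2=0$. If it were a
curve, a general fibre $C$ would avoid the singular points, and
$2=-K_S\cdot C=\sum(5e_j+1)E_j\cdot C$ with integers $E_j\cdot C\geq0$, which
is impossible. So there is a curve $C$ with $C^2<0$ and $K_S\cdot C<0$. On
the minimal resolution it is a $(-1)$-curve, whence
\[
0<\sum_j(5e_j+1)E_j\cdot C\le1 .
\]
By the Hodge index theorem the $E_j$ are numerically proportional, so
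$E_j\cdot C\ge1/m_j\ge1/6$ for every $j$. Hence there is only one term, with
$e=1$ and $m=6$. $\square$

\subsection{Leading Parts at the Boundary}

Let $L$ be the field of $\C^*$-invariant meromorphic functions on
$\mathcal V$. It contains $w,p,y,f$ and the functions of $z$, and its
derivation is $\ep^{-1}X$. Define the weight $\delta(\phi)$ of $\phi\in L$
to be its order of pole along $\mathcal B$.

Choose a point of $\mathcal B_z$ fixed by the scalings of order six,
depending holomorphically on $z$. If $\delta(\phi)\le k$, evaluating
$\ep^k\phi$ on the translates of this point gives an elliptic function of
$x$, the {\em part of weight $k$}. For $k=\delta(\phi)$ this is the leading
part $\bar\phi$. Two rules are immediate.
\begin{itemize}
\item[(R1)] $\delta(\phi')\le\delta(\phi)+1$, and the part of $\phi'$ of
weight $\delta(\phi)+1$ is $d\bar\phi/dx$.
\item[(R2)] The exponents in the Laurent series of $\bar\phi$ at $x=0$ are
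congruent to $-\delta(\phi)$ modulo $6$. In particular, if $\bar\phi$ is
constant then $6\mid\delta(\phi)$.
\end{itemize}
The weights of $y,w,p,h$ are $1,2,3,6$, and those of $f,f^*$ are at most
$4$. We omit the bars in identities between leading parts, and $\equiv$ now
means equality modulo derivatives of elliptic functions.

For an elliptic function $u$, let $\av u$ be the sum of the coefficients of
$(x-x_j)^{-2}$ at its poles in a period cell, divided by the area of the
cell. This vanishes on derivatives, by the residue theorem, while
$\av{\bar w}<0$.

\begin{propn}\label{pr:obs}
In cases (i) and (ii), if $\delta(\phi)=6$ and $\delta(\phi')\le2$, then the
part $u$ of $\phi'$ of weight two satisfies
$\av u/\bar\phi=-\av{\bar w}/(2\bar h)$.
\end{propn}

\pf By (R1), $\bar\phi=c(z)\bar h$. Then $\phi_1=\phi-ch$ has weight at most
five, and $\phi_1'=-c'h+\phi'+cw/2$. A non-zero constant is not the
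derivative of an elliptic function, so $c'=0$. Now (R1) and (R2) give
$\delta(\phi_1)\le1$, whence $u+c\bar w/2\equiv0$. $\square$

\vspace{.1in}
Our other tool is global. Fix a general $z$, and let $\mathcal C$ be the
normalization of a component of $\{\tau^*(z)=0\}$ in $\mathcal V_z/\C^*$
which meets the boundary at a principal pole. It is a compact curve, so
Proposition \ref{pr:res}(b) and the residue theorem give
\begin{equation}
\sum_{\text{boundary points}}\Res p\,dw=n\la k+n^*\la^*l , \label{eq:sum}
\end{equation}
where $k,l\ge0$ count the interior zeros of $(\tau^*)'$ and $\tau$ on
$\mathcal C$. Below, $\wp$ always denotes a Weierstrass function with
$g_2=0$, $g_3\ne0$.

\begin{propn}\label{pr:small}
In case (ii) or (iii), suppose that $\delta(f)<4$. Then $\bar w=(6/b)\wp$,
and the residue $r$ of $\bar y$ at $0$ is $-1$ or $n+1$. In case (ii),
$\delta(f)=2$. In case (iii), $(r,\delta(f))$ is $(-1,1)$ or $(3,3)$.
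\end{propn}

\pf We have $\bar w''=b\bar w^2$, and by (R2) the origin is a pole. The
Riccati equation then gives $r$. If $\delta(f)\ge0$, then
$\bar f'=2\bar y\bar f/n$, so $\bar f$ has order $2r/n$ at $0$, and (R2)
gives the stated weights. It remains to exclude $\delta(f)\le-1$.

Put $\nu=1+2/n$. At a principal zero of $\tau$ write
\[
y=-x^{-1}+y_1x+y_2x^2+\cdots,\qquad f=Ax^{1-\nu}+\dots+Bx+\cdots,
\]
so that $w^*=3y_1$ and $p^*=4y_2$ there. From (\ref{eq:sys}) and
(\ref{eq:fstar}) we get $A=-4w^*$ and $3B+\la=Ap^*/2$ in case (ii), and
$A=3p^*$ and $2B+\la=p^*w^*$ in case (iii). In both cases
\begin{equation}
\Res p^*dw^*=-\frac n2\Res\,(\nu B+\la)\frac{dA}{A}. \label{eq:AB}
\end{equation}
The boundary points of $\{\tau(z)=0\}$ are the poles $x_j$ of $\wp$, where
$\tau$ has simple zeros. If $\delta(f)\le-1$, then $A$ vanishes at these
points, and $B$ takes the value $B_j$ belonging to the part $\hat f$ of $f$
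of weight $-1$.

To find $B_j$, consider $\psi''+\bar w\psi/n=0$. On the quotient of $\C$ by
the symmetries of $\wp$, this becomes a hypergeometric equation with
exponent differences $\frac12,\frac13,\frac\nu6$. Its projective monodromy
is dihedral of order six, or tetrahedral. It acts on the span of products of
solutions as a finite rotation group, preserving the form
$u'^2-2uu''-4\bar wu^2/n$. The axis of the rotation about $x_j$ is the real
unit vector $u_j=(x-x_j)/\nu+\cdots$, the product of the two Frobenius
solutions. The scalar product of $\hat f$ with $u_j$ is $\nu B_j$.

Since $\hat f'=2\bar y\hat f/n-\la$, the function $\hat f$ lies in this span
and has square length $\la^2$. By (R2), $\hat f=\pm\la u_0$. Hence
$\nu B_j=c_j\la$ with $-1\le c_j\le1$. The axes are not all equal, so
$|c_j|<1$ for some $j$.

Suppose $\la\ne0$. At such an $x_j$ the function $\hat f$ has a pole, so the
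pole of $\bar y$ is principal. For the component through this point, the
starred form of (\ref{eq:sum}) is
\[
-\frac{n\la}2\sum(1+c_j)\ord A=\la^*k+n\la l .
\]
The sum is positive, contradicting (\ref{eq:pos}).

Suppose $\la=0$. Take a component through a pole of $\bar y$ of residue
$-1$, which exists because the residues sum to zero. The leading part of $f$
has a pole there, so $A$ is not identically zero. Now $\hat f=0$, so the
boundary residues vanish and $k=0$. Thus the zero of $\tau$ stays simple
along the whole curve, and $A$ is holomorphic on it. Since $A$ vanishes at
the boundary, this is a contradiction. $\square$

\subsection{The Case (ii)}

If $f$ and $f^*$ both had weight four, $\bar f\bar f^*$ would be a constant
of weight eight, contrary to (R2). By symmetry we may assume $\delta(f)<4$,
and so $\delta(f)=2$. Then $\delta(f^*)=4$, since otherwise $\tau$ and
$\tau^*$ would both have simple zeros at $x=0$, which the table excludes.

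The function $\phi=ff^*+\la(2y''-4y^3)$ has weight six and satisfies
$\phi'=-f$. Proposition \ref{pr:obs} gives $\av{h/f^*}=\frac12\av w$ for the
leading parts. However, these satisfy $h=\frac12p^2+w^3$, $p'=-3w^2$ and
$f^*=4yp-4wy^2+2w^2$, from which
\[
\frac h{f^*}=\frac w4+\left(\frac{\frac12wp-2yw^2-y^2p}{f^*}\right)' .
\]
Hence $\av{h/f^*}=\frac14\av w$, a contradiction.

\subsection{The Cases (i) and (iii)}

We use the variables of case (i), with $\la\ne0$, and write $F=f^*$ and
$\mu=\la^*=\frac32-\la$. Thus
\begin{equation}
f'=2yf-\la,\qquad F'=-yF-\mu,\qquad F=3(yp-p')+2f . \label{eq:sym}
\end{equation}
With $q^2=-2f$, put $Q_\pm=w\pm q$, $v=p/q$ and
$G=pq'+\frac12w^2q+\frac16q^3-\frac12zq$. Then $qF=3(G-\la v)$, and
\begin{equation}
Q_\pm''=\frac{z-Q_\pm^2}{2}\mp\frac{\la^2}{q^3},\qquad
G'=-\frac q2-\frac{\la^2v}{q^2},\qquad v'=-\frac q3-\frac G{q^2}.
\label{eq:QG}
\end{equation}
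Expressions which are even in $q$ belong to $L$. We also note that if
$\delta(f)<4$, then $\bar w=-12\wp$, and the leading parts satisfy
\begin{equation}
\frac h{p^2}=\frac16+\frac13\Big(\frac wp\Big)',\qquad\text{so that}\quad
\frac1{p^2}\not\equiv0 . \label{eq:psq}
\end{equation}
By Proposition \ref{pr:small}, applied to $y^*$, the weight of $F$ is $4$,
$1$ or $3$. We exclude these in turn.

\vspace{.1in}
\noindent{\bf Weight four.} Here $\delta(f)=4$ as well. Otherwise
(\ref{eq:sym}) would give $(1/(pF))'=1/(3p^2)$ for the leading parts,
contrary to (\ref{eq:psq}). Hence $\delta(q)=2$ and $\delta(G)=6$. The
function $\bar q$ is elliptic, as $\bar q'/\bar q=\bar y$ has integer
residues.

The parts of $Q_\pm$ of weight two solve $Q''=-\frac12Q^2$, with energies
$h_\pm=\frac14Q_\pm'^2+\frac1{12}Q_\pm^3=\frac12(h\pm G)$. Proposition
\ref{pr:obs} for $\phi=G^2/h$ gives $\av q/G=\av w/h$, that is
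\[
\av{Q_\pm}=2h_\pm\av w/h .
\]
A non-zero $Q_\pm$ is a translate of $-12\wp$ with $g_3=-h_\pm/36$, so
$\av{Q_\pm}$ is a fixed multiple of $|h_\pm|^{1/3}$. If both were non-zero
we would get $h_+/h_-=|h_+/h_-|^{1/3}$, and so $\bar G=0$. We may therefore
assume $\bar q=\bar w$. Then $\bar w$ is a translate of $-6\wp$, and
$\bar y=\bar p/\bar w$. Also $q$ lies in the completion of $L$, where (R1)
and (R2) still hold.

An elliptic function with vanishing second derivative is constant. So
(\ref{eq:QG}) and (R2) exclude $\delta(Q_-)=1$, and show that
$Q_-=c(z)+\rho$ with $\delta(\rho)<0$, where
\[
\rho''=\tfrac12(z-c^2)-c''-c\rho-\tfrac12\rho^2+\la^2/q^3 .
\]
The same reasoning excludes $\delta(\rho)=-1$. The terms of weight zero then
give $c''=\frac12(z-c^2)$, after which it also excludes the weights
$-2,\dots,-5$. Hence $(w-c)^2+2f=\rho\,(Q_+-c)$ has weight at most $-4$, and
its derivative has negative weight.

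The boundary points of $\{\tau^*(z)=0\}$ are the zeros of $\bar w$. They are
principal, and $\bar p\ne0$ there. On $\mathcal C$ we have $f'=\la$, so
$(w-c)(p-c')$ tends to $-\la$ at each of them. Since $p$ has a pole, $w-c$
has a zero, and $\Res p\,dw=-\la\ord(w-c)$. So (\ref{eq:sum}) contradicts
(\ref{eq:pos}).

\vspace{.1in}
\noindent{\bf Weight one.} Now $\bar y$ has residue $1$ at the origin, where
$\bar w=\bar p=0$ by (R2). By (\ref{eq:chart}), $g=-h\ne0$ there, so
$\delta(f)=4$. Thus $q,v,G$ have weights $2,1,3$. By (\ref{eq:QG}),
\[
(G-\tfrac32v)'=(\tfrac32G-\la^2v)/q^2,
\]
and Proposition \ref{pr:obs} for $\phi=(G-\frac32v)^2$ gives
$\av{h/q^2}=-\frac16\av w$.

On the other hand $(v^2+\frac23w)'=-2vG/q^2$ has weight zero, so by (R2) the
leading parts satisfy $v^2=-\frac23w$. Since $\delta(G)<6$, they also
satisfy $yp+\frac12w^2+\frac16q^2=0$. These give
\[
\frac h{q^2}=\frac{v^2}2+\frac{w^3}{6q^2}-\frac{y'}2,\qquad
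\Big(\frac{pw}{q^2}\Big)'=v^2+\frac{w^3}{2q^2}-\frac w6 .
\]
Hence $h/q^2\equiv-\frac1{18}w$, a contradiction.

\vspace{.1in}
\noindent{\bf Weight three.} Now $\bar y$ has residue $-3$ at the origin.
Since $\la\ne0$ we have $\delta(f)\ge-1$. If $\delta(f)\ge0$, then $\bar f$
has order $-6$ at $0$, and $\delta(f)=0$ by (R2). In either case
$\bar w=-12\wp$, and $\bar y=\bar p'/\bar p$ by (\ref{eq:sym}). The value
$\delta(f)=-1$ would give $(f/p^2)'=-\la/p^2$, contrary to (\ref{eq:psq}).
So $\delta(f)=0$, and the leading parts are
\[
\bar f=\gamma(z)\frac{p^2}h,\qquad \bar F=\frac{6h}{c(z)p}
\]
for some functions $\gamma$ and $c$.

The function $3p-2yw$ has leading part $6h/p$. Hence $\Theta=3p-2yw-cF$ has
weight at most two. It satisfies exactly
\[
\Theta'+y\Theta=(\tfrac13-c')F+2z+\mu c+\tfrac{10}3f .
\]
Multiply by $p$ and take the highest weight. This shows that
$(\frac13-c')\bar p\bar F$, a constant, is a derivative, so $c'=\frac13$. If
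$\Theta$ had weight $0$, $1$ or $2$, its leading part would be proportional
to $1/p$, contrary to (R2). So $\delta(\Theta)\le-1$, and its part of weight
$-1$ is found by integration:
\begin{equation}
p\,\hat\Theta=(2z+\mu c)w+\frac{10\gamma}3\Big(2w-\frac{w^4}{12h}\Big).
\label{eq:Theta}
\end{equation}
There is no constant of integration, by (R2).

Next, $fF^2$ has leading part $36\gamma h/c^2$, and
$(fF^2)'=-\la F^2-2\mu fF$. The terms of weight six, together with
(\ref{eq:psq}), give $(36\gamma/c^2)'=-6\la/c^2$. Therefore
\begin{equation}
c=\tfrac13(z+z_1),\qquad \gamma/c=\tfrac12\la+\kappa c, \label{eq:slow}
\end{equation}
with constants $z_1$ and $\kappa$.

The boundary points of $\{\tau^*(z)=0\}$ are the half-periods and the
lattice points of $\wp$. At a half-period the pole is principal, and the
leading parts satisfy $w^3=6h$, $p'=-\frac12w^2$. On $\mathcal C$ the residue
of $\Theta$ at the pole is exactly $-2w-3cp$. Comparing with
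(\ref{eq:Theta}), we find
\[
p=-\frac{2w}{3c}+\frac{\rho_1}w+O(\ep^3),\qquad
\rho_1=\frac{2(2z+\mu c+5\gamma)}{3c}.
\]
As $w$ has a pole on $\mathcal C$ at this point, $\Res p\,dw$ is a negative
integer multiple of $\rho_1$.

Near a lattice point we use the scaled solution, with $W=w^*$ and $Y=-y$. On
a fixed small disc, $W=-\frac32x^{-2}+O(x)$ has a single pole. Write
$Y=2\Psi'/\Psi$ and $\Psi=\Psi_2+s\Psi_1$, where $\Psi_1\sim x^{-1/2}$ and
$\Psi_2\sim x^{3/2}$ are the Frobenius solutions of
$\Psi''+\frac12W\Psi=0$. The coefficient $s$ vanishes at the boundary. We
have
\[
3p-2yw=-3W'+7YW+\tfrac32Y^3 ,
\]
and $F$ has at most a simple pole. So on a fixed circle the coefficient of
$x^{-5}$ in the scaled $\Theta$ is $-120s+O(s^2)$. By (\ref{eq:Theta}) it is
also $-240\gamma\ep^4/\bar h+O(\ep^5)$, whence
$s\sim2\gamma\ep^4/\bar h$.

Solving $F'=YF-\ep^5\mu$ gives $F=s_1\Psi^2+\frac12\ep^5\mu\Psi\Psi_1$, and
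the formula for $\bar F$ shows that $s_1\sim\ep\bar h/(4c)$. In the notation
of (\ref{eq:AB}), applied to $y^*$, it follows that $A\to0$ and
\[
2B+\mu=4s_1s\,\ep^{-5}+2\mu\longrightarrow\rho_2=2\gamma/c+2\mu .
\]
So here $\Res p\,dw=-\rho_2\ord A$.

Now take $\mathcal C$ through a half-period. For each general $z$,
(\ref{eq:sum}) becomes
\[
a_1\rho_1(z)+a_2\rho_2(z)+\la k+2\mu l=0,
\]
with non-negative integers $a_1,a_2,k,l$ and $a_1>0$. The same integers
occur for uncountably many $z$, so $a_1\rho_1+a_2\rho_2$ is constant. By
(\ref{eq:slow}) this forces $z_1=\kappa=0$, and then
\[
\rho_1=5+\la,\qquad\rho_2=3-\la .
\]
Both have positive real part, while $\la$ and $\mu$ have non-negative real
part. This is the final contradiction.

Thus every invariant surface is special. Together with Propositions
\ref{pr:hyp} and \ref{pr:cur}, this proves Theorem 1. $\square$

\section{Conclusions}

We have shown that the three non-autonomous H\'{e}non-Heiles systems have no
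reductions beyond their rational solutions and the solutions related to PI.
Every other solution is a transcendent of order four, which cannot be
reached by solving linear equations and equations of lower order.

Two questions are left open. One is whether all algebraic relations between
distinct non-special solutions come from B\"{a}cklund transformations, as
they do for PII \cite{eagles}. The other concerns the higher members of the
three hierarchies. The compactification and the residue formula should carry
over to them, but Proposition \ref{pr:end} relies on the theory of surfaces,
and invariant varieties of higher dimension will need a further idea.

\begin{thebibliography}{99}

\bibitem{artin}M.~Artin, {\it Some numerical criteria for contractability of
curves on algebraic surfaces}, Amer. J. Math. 84, 485-496 (1962).

\bibitem{chris}O.~Christov and G.~Georgiev, {\it Non-integrability of some
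higher-order Painlev\'{e} equations in the sense of Liouville}, SIGMA 11,
045 (2015).

\bibitem{demkud2}M.V.~Demina and N.A.~Kudryashov, {\it Power and non-power
expansions of the solutions for the fourth-order analogue to the second
Painlev\'{e} equation}, {\tt nlin/0511045}.

\bibitem{demkud}M.V.~Demina and N.A.~Kudryashov, {\it Point vortices and
polynomials of the Sawada-Kotera and Kaup-Kupershmidt equations},
{\tt arXiv:1112.4804}.

\bibitem{eagles}C.~Eagles and J.~Nagloo, {\it On transformations in the
second Painlev\'{e} family}, {\tt arXiv:2611.17179}.

\bibitem{fla}H.~Flaschka and A.C.~Newell, {\it Monodromy- and
spectrum-preserving deformations I}, Commun. Math. Phys. 76, 65-116 (1980).

\bibitem{FG}A.P.~Fordy and J.~Gibbons, {\it Factorization of operators I,
II}, J. Math. Phys. 21, 2508-2510 (1980); 22, 1170-1175 (1981).

\bibitem{gls}V.I.~Gromak, I.~Laine and S.~Shimomura, {\it Painlev\'{e}
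Differential Equations in the Complex Plane}, de Gruyter (2002).

\bibitem{hone}A.N.W.~Hone, {\it Non-autonomous H\'{e}non-Heiles systems},
Physica D 118, 1-16 (1998); {\tt solv-int/9703005}.

\bibitem{its}A.R.~Its and A.~Prokhorov, {\it On some Hamiltonian properties
of the isomonodromic tau functions}, {\tt arXiv:1803.04212}.

\bibitem{kol}E.R.~Kolchin, {\it Differential Algebra and Algebraic Groups},
Academic Press (1973).

\bibitem{km}J.~Koll\'{a}r and S.~Mori, {\it Birational Geometry of Algebraic
Varieties}, Cambridge University Press (1998).

\bibitem{kudry}N.A.~Kudryashov, {\it Transcendents defined by nonlinear
fourth-order ordinary differential equations}, J. Phys. A 32, 999-1013
(1999).

\bibitem{mazz}M.~Mazzocco and M.Y.~Mo, {\it The Hamiltonian structure of the
second Painlev\'{e} hierarchy}, Nonlinearity 20, 2845-2882 (2007).

\bibitem{miwa}T.~Miwa, {\it Painlev\'{e} property of monodromy preserving
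deformation equations and the analyticity of $\tau$ functions}, Publ. RIMS
17, 703-721 (1981).

\bibitem{nagpil}J.~Nagloo and A.~Pillay, {\it On algebraic relations between
solutions of a generic Painlev\'{e} equation}, J. Reine Angew. Math. 726,
1-27 (2017).

\bibitem{nish}K.~Nishioka, {\it A note on the transcendency of
Painlev\'{e}'s first transcendent}, Nagoya Math. J. 109, 63-67 (1988).

\bibitem{noumi}M.~Noumi and K.~Okamoto, {\it Irreducibility of the second
and the fourth Painlev\'{e} equations}, Funkcial. Ekvac. 40, 139-163 (1997).

\bibitem{sakai}H.~Sakai, {\it Rational surfaces associated with affine root
systems and geometry of the Painlev\'{e} equations}, Commun. Math. Phys.
220, 165-229 (2001).

\bibitem{sasano}Y.~Sasano, {\it Fourth-order ordinary differential equation
obtained by similarity reduction of the modified Sawada-Kotera equation},
{\tt arXiv:0807.0756}.

\bibitem{seid}A.~Seidenberg, {\it Abstract differential algebra and the
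analytic case I, II}, Proc. Amer. Math. Soc. 9, 159-164 (1958); 23, 689-691
(1969).

\bibitem{simp}C.~Simpson, {\it The Hodge filtration on nonabelian
cohomology}, Proc. Sympos. Pure Math. 62, Part 2, 217-281 (1997).

\bibitem{ume}H.~Umemura, {\it On the irreducibility of the first
differential equation of Painlev\'{e}}, in Algebraic Geometry and
Commutative Algebra, 771-789, Kinokuniya (1988).

\bibitem{umewat}H.~Umemura and H.~Watanabe, {\it Solutions of the second and
fourth Painlev\'{e} equations I}, Nagoya Math. J. 148, 151-198 (1997).

\bibitem{zalc}L.~Zalcman, {\it A heuristic principle in complex function
theory}, Amer. Math. Monthly 82, 813-817 (1975).

\end{thebibliography}
\end{document}
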